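\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\F{{\mathbb F}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\lym}{{\rm lym}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{rem}{Remark}

\title{Fibres and maximal antichains in subspace lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

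\begin{abstract}
A fibre of a poset is a subset that meets every maximal antichain. The simplest fibres are the cones, each of which consists of all elements comparable to a given one. Lonc and Rival conjectured that no fibre of the Boolean lattice is smaller than the cone of a middle set.

We prove the $q$-analogue of this conjecture for every prime power $q$ and every $n$: the smallest fibres of the lattice of subspaces of $\F_q^n$ are exactly the cones of the subspaces of dimension $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. We also determine asymptotically the least LYM weight of a maximal antichain of subspaces, which answers the $q$-analogue of a question of Horn, Paprzycki and Walsh.

Both proofs use maximal antichains that come from points and hyperplanes over an extension field $\F_{q^m}$. Each $m<n/2$ yields a linear inequality for the level sizes of a fibre. The exact bound appears when $m$ is taken to be the dimension of the fixed space of a random invertible matrix.
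\end{abstract}

\section{Introduction}

A subset $\cF$ of a finite poset is a \textit{fibre} if it intersects every maximal antichain. The \textit{cone} $\cC(x)$ of an element $x$ is the set of all elements comparable to $x$, including $x$ itself. Every cone is a fibre, as an antichain disjoint from $\cC(x)$ can be extended by $x$. Fibres were introduced by Lonc and Rival \cite{LR}. They conjectured that every fibre of the Boolean lattice $2^{[n]}$ has at least $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1$ members, which is the size of the cone of a middle set. Duffus, Sands and Winkler \cite{DSW} proved a lower bound of order $1.25^n$. This was improved to order $2^{n/3}$ by {\L}uczak; see the paper of Duffus and Sands \cite{DS}, where the problem is studied for general distributive lattices.

A closely related problem of saturation type was raised recently by Horn, Paprzycki and Walsh \cite{HPW}: how small can the LYM weight $\sum_{A\in\cA}\binom{n}{|A|}^{-1}$ of a maximal antichain $\cA\subseteq 2^{[n]}$ be? They showed that the minimum lies between $2^{-n/2+o(n)}$ and $(4/5)^{n+o(n)}$.

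In this paper we solve both problems in the lattice $L_n(q)$ of all subspaces of $\F_q^n$. Several Sperner-type problems have been studied in this lattice, for instance minimizing the number of chains \cite{Sam} and avoiding a given subposet \cite{SY,XT}. We are not aware of an earlier statement of either of our two problems for $L_n(q)$, or of earlier bounds for them. The closest result we know is due to Adriaensen, De Boeck and Denaux \cite{ADD}, who studied the smallest sets of points and hyperplanes such that every subspace of a given dimension is incident with one of them. Our theorems concern $q\ge2$ only, and we make no claim about the Boolean problems.

Let $\gb{k}{r}$ be the number of $r$-dimensional subspaces of $\F_q^k$, and let $G_k=\sum_r\gb{k}{r}$. The cone of a $k$-dimensional subspace has $G_k+G_{n-k}-1$ members. The following is our main theorem.

\begin{theorem}\label{main}
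Let $q$ be a prime power and $n\ge1$. Every fibre $\cF$ of $L_n(q)$ satisfies
\[
|\cF|\ge G_{\lfloor n/2\rfloor}+G_{\lceil n/2\rceil}-1 .
\]
Equality holds if and only if $\cF$ is the cone of a subspace of dimension $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$.
\end{theorem}

We prove Theorem \ref{main} in Section \ref{sec:fibres}. The proof shows more: for every $t<n/2$, these cones minimize the number of members of a fibre that have dimension or codimension at most $t$.

The \textit{LYM weight} of a family $\cA\subseteq L_n(q)$ is $\lym(\cA)=\sum_{W\in\cA}\gb{n}{\dim W}^{-1}$. Let $\lambda(n,q)$ be its minimum over all maximal antichains, and write $b_k=\gb{k}{\lfloor k/2\rfloor}$. Our second result, proved in Section \ref{sec:lym}, determines $\lambda(n,q)$ asymptotically when at least one of $n$ and $q$ tends to infinity.

\begin{theorem}\label{weight}
For every prime power $q$ and every $n\ge3$,
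\[
\frac{2}{b_{\lfloor n/2\rfloor}+b_{\lceil n/2\rceil}}\le\lambda(n,q)\le\left(1+\frac{12}{q^{\lfloor (n+1)/4\rfloor}}\right)\frac{2}{b_{\lfloor n/2\rfloor}+b_{\lceil n/2\rceil}} .
\]
\end{theorem}

\medskip
\textbf{Notation.} We write $V=\F_q^n$, $h=\lfloor n/2\rfloor$ and $h'=\lceil n/2\rceil$. A \textit{point} is a subspace of dimension one and a \textit{hyperplane} is a subspace of codimension one. Orthogonal complements refer to the standard bilinear form. For integers $m,r\ge0$ let
\[
w_m(r)=\prod_{i=0}^{r-1}(q^m-q^i),
\]
so that $w_m(0)=1$, and $w_m(r)=0$ exactly when $r>m$. This is the number of $r\times m$ matrices of rank $r$ over $\F_q$. Reading such a matrix by rows, $w_m(r)$ counts the linearly independent $r$-tuples in an $m$-dimensional space. Reading it by columns, $w_m(r)$ counts the spanning $m$-tuples in an $r$-dimensional space. In particular, grouping the $m$-tuples of vectors of $\F_q^k$ according to their span gives
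\begin{equation}\label{eq:tuples}
q^{mk}=\sum_{r=0}^m\gb{k}{r}w_m(r).
\end{equation}

\section{Results on fibres}\label{sec:fibres}

The proof of Theorem \ref{main} has three parts. First we solve a version of the problem that involves only points and hyperplanes. Then we apply it over the extension fields of $\F_q$. Finally we combine the inequalities obtained from the different fields.

\subsection{Points and hyperplanes}

In this subsection $E$ is an $n$-dimensional vector space over a field with $Q$ elements, and $\theta_k=(Q^k-1)/(Q-1)$. A $k$-dimensional space over this field has $\theta_k$ points and $\theta_k$ hyperplanes.

\begin{definition}
A \emph{step} is a pair $(X,Y)$ of subspaces of $E$ with $X\subset Y$ and $\dim Y=\dim X+1$. A point $P$ \emph{separates} the step if $P\subseteq Y$ and $P\not\subseteq X$. A hyperplane $H$ \emph{separates} it if $X\subseteq H$ and $Y\not\subseteq H$.
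\end{definition}

We need the following classical theorem.

\begin{theorem}[Bose and Burton \cite{BB}]\label{bb}
Let $1\le k\le n$, and let $A$ be a set of points of $E$ such that every subspace of dimension $n-k+1$ contains a member of $A$. Then $|A|\ge\theta_k$, and in case of equality $A$ is the set of all points of a $k$-dimensional subspace.
\end{theorem}

\begin{lemma}\label{steps}
Let $n\ge2$, let $A$ be a set of points and let $B$ be a set of hyperplanes of $E$. If every step is separated by a member of $A$ or a member of $B$, then
\[
|A|+|B|\ge\theta_h+\theta_{h'} .
\]
In case of equality there is a subspace $Z$ of dimension $h$ or $h'$ such that $A$ consists of the points in $Z$ and $B$ consists of the hyperplanes containing $Z$.
\end{lemma}

\begin{proof}
Among the subspaces that contain no member of $A$, choose one of largest dimension. Call it $Y$ and write $\dim Y=n-k$. Then $|A|\ge\theta_k$; this is trivial for $k=0$ and follows from Theorem \ref{bb} otherwise. If $X$ has codimension one in $Y$, then no member of $A$ separates $(X,Y)$, so there is an $H\in B$ with $H\cap Y=X$. Different choices of $X$ require different hyperplanes, hence $|B|\ge\theta_{n-k}$. As $Q^x$ is a strictly convex function of $x$, we obtain
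\[
|A|+|B|\ge\theta_k+\theta_{n-k}\ge\theta_h+\theta_{h'},
\]
and the second inequality is strict unless $k\in\{h,h'\}$.

Suppose that equality holds. Then $k\in\{h,h'\}$, $|A|=\theta_k$ and $|B|=\theta_{n-k}$. By Theorem \ref{bb}, $A$ is the set of points of a $k$-dimensional subspace $Z$. Let $H$ be a hyperplane containing $Z$. The step $(H,E)$ is separated by no member of $A$ and by no hyperplane other than $H$, so $H\in B$. There are $\theta_{n-k}$ such hyperplanes, so $B$ has no further members.
\end{proof}

\subsection{Antichains from extension fields}\label{sec:ext}

Fix an integer $m$ with $1\le m<n/2$. Let $Q=q^m$, $K=\F_Q$ and $E=K^n$, so that $V\subseteq E$. For $W\in L_n(q)$, let $W_K$ be the span of $W$ over $K$. Its dimension over $K$ equals the dimension of $W$ over $\F_q$.

Fix a basis $\beta_1,\dots,\beta_m$ of $K$ over $\F_q$. Every $x\in E$ can be written uniquely as $x=\sum_i\beta_iv_i$ with $v_1,\dots,v_m\in V$. Let $\supp x\in L_n(q)$ be the span of $v_1,\dots,v_m$. Since $W_K=\bigoplus_i\beta_iW$, we have
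\begin{equation}\label{eq:supp}
x\in W_K\iff\supp x\subseteq W .
\end{equation}
This is the \emph{rank support} from the theory of rank-metric codes, see \cite{Gab,JP}. By \eqref{eq:supp}, it does not change when $x$ is multiplied by a non-zero element of $K$. Thus for a point $P=Kx$ and a hyperplane $H$ of $E$ we may define
\[
\sigma(P)=\supp x,\qquad \tau(H)=H\cap V .
\]

\begin{observation}\label{count}
Let $W\in L_n(q)$ and $r\ge1$.
\begin{enumerate}
\item We have $P\subseteq W_K$ if and only if $\sigma(P)\subseteq W$, and $W_K\subseteq H$ if and only if $W\subseteq\tau(H)$.
\item The dimension of $\sigma(P)$ and the codimension of $\tau(H)$ lie between $1$ and $m$.
\item If $\dim W=r$, then exactly $w_m(r)/(Q-1)$ points satisfy $\sigma(P)=W$. If $\dim W=n-r$, then exactly $w_m(r)/(Q-1)$ hyperplanes satisfy $\tau(H)=W$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (1) follows from \eqref{eq:supp} and the definition of $\tau$. The vectors with support $W$ correspond to the $m$-tuples that span $W$, and every point contains $Q-1$ non-zero vectors. This gives (2) and (3) for points.

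A vector $v\in V$ is orthogonal to $\sum_i\beta_iv_i$ if and only if it is orthogonal to every $v_i$. Hence $\tau(P^\perp)$ is the orthogonal complement of $\sigma(P)$ in $V$. As $P\mapsto P^\perp$ is a bijection from the points to the hyperplanes of $E$, we get (2) and (3) for hyperplanes.
\end{proof}

Every step $(X,Y)$ of $E$ now produces an antichain in $L_n(q)$. Put
\[
\cS=\{\sigma(P):P\text{ separates }(X,Y)\},\qquad
\cT=\{\tau(H):H\text{ separates }(X,Y)\},
\]
and let $\cA(X,Y)$ consist of the minimal members of $\cS$ and the maximal members of $\cT$. The next lemma rests on the linear duality that also underlies the span programs of Karchmer and Wigderson \cite{KW}. For $m=1$ we get families of points and hyperplanes of the kind considered in \cite{ADD}.

\begin{lemma}\label{antichain}
For every step $(X,Y)$ of $E$, the family $\cA(X,Y)$ is a maximal antichain of $L_n(q)$.
\end{lemma}

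\begin{proof}
Suppose that a point $P$ and a hyperplane $H$ both separate $(X,Y)$. If $\sigma(P)\subseteq\tau(H)$, then $P\subseteq H$ by Observation \ref{count} (1). This gives $Y=X+P\subseteq H$, a contradiction. The reverse containment is also impossible, because
\[
\dim\sigma(P)\le m<n-m\le\dim\tau(H).
\]
So no member of $\cS$ is comparable to a member of $\cT$, and $\cA(X,Y)$ is an antichain.

To prove maximality, take any $W\in L_n(q)$.

\medskip
\textsc{Case I.} $Y\subseteq X+W_K$.

Pick $y\in Y\setminus X$ and write $y=x+z$ with $x\in X$ and $z\in W_K$. Then $z\in Y\setminus X$, so the point $Kz$ separates $(X,Y)$, and $\sigma(Kz)\subseteq W$. Hence $W$ contains a minimal member of $\cS$.

\medskip
\textsc{Case II.} $Y\not\subseteq X+W_K$.

Some hyperplane $H$ contains $X+W_K$ but not $Y$. It separates $(X,Y)$, and $W\subseteq\tau(H)$. Hence $W$ is contained in a maximal member of $\cT$.

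\medskip
In both cases $W$ is comparable to a member of $\cA(X,Y)$.
\end{proof}

For a fibre $\cF$, let $f_r$ be the number of its $r$-dimensional members. Every level of $L_n(q)$ is a maximal antichain, so $f_r\ge1$ for all $0\le r\le n$. In particular $f_0=f_n=1$.

\begin{proposition}\label{onefield}
Let $\cF$ be a fibre of $L_n(q)$ and let $0\le m<n/2$. Then
\begin{equation}\label{eq:onefield}
\sum_{r=0}^m(f_r+f_{n-r})\,w_m(r)\ge q^{mh}+q^{mh'} .
\end{equation}
If equality holds and $m\ge1$, then there is a subspace $U\subseteq V$ of dimension $h$ or $h'$ such that $\cF$ and $\cC(U)$ have the same members of dimension or codimension at most $m$.
\end{proposition}

\begin{proof}
For $m=0$ both sides equal $2$. Let $m\ge1$, and consider the following sets of points and hyperplanes of $E$:
\[
A=\{P:\sigma(P)\in\cF\},\qquad B=\{H:\tau(H)\in\cF\}.
\]
By Lemma \ref{antichain}, $\cF$ meets $\cA(X,Y)$ for every step $(X,Y)$. So every step is separated by a member of $A$ or of $B$. Observation \ref{count} and Lemma \ref{steps} now give
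\begin{align*}
\sum_{r=0}^m(f_r+f_{n-r})\,w_m(r)&=2+(Q-1)(|A|+|B|)\\
&\ge2+(Q-1)(\theta_h+\theta_{h'})=Q^h+Q^{h'},
\end{align*}
which is \eqref{eq:onefield}.

Suppose that equality holds, and let $Z$ be the subspace given by Lemma \ref{steps}. We show by the usual Galois descent that $Z=U_K$, where $U=Z\cap V$. Clearly $U_K\subseteq Z$. Let $x=\sum_i\beta_iv_i$ be a non-zero vector of $Z$, and let $x^{(j)}$ be obtained by raising each coordinate of $x$ to the power $q^j$. This operation maps every space $W_K$ bijectively onto itself, so $\supp x^{(j)}=\supp x$ by \eqref{eq:supp}. Membership in $A$ depends only on the support, hence $x^{(j)}\in Z$. Writing $\Tr$ for the trace from $K$ to $\F_q$, we get for every $\gamma\in K$ that
\[
\sum_{i=1}^m\Tr(\gamma\beta_i)\,v_i=\sum_{j=0}^{m-1}\gamma^{q^j}x^{(j)}\in Z .
\]
The trace form is non-degenerate, so we may let $\gamma$ run through the basis dual to $\beta_1,\dots,\beta_m$. This shows $v_1,\dots,v_m\in U$, that is, $x\in U_K$. Therefore $Z=U_K$, and $\dim U\in\{h,h'\}$.

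If $1\le\dim W\le m$, then $W=\sigma(P)$ for some point $P$ by Observation \ref{count} (3), and
\[
W\in\cF\iff P\in A\iff P\subseteq U_K\iff W\subseteq U .
\]
Likewise, if $n-m\le\dim W\le n-1$, then $W=\tau(H)$ for some hyperplane $H$, and
\[
W\in\cF\iff H\in B\iff U_K\subseteq H\iff U\subseteq W .
\]
Since $m\le\dim U\le n-m$, in both cases the last condition means $W\in\cC(U)$. Finally, $\{0\}$ and $V$ belong to both families.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We would like to add up the inequalities \eqref{eq:onefield} with non-negative coefficients so that every subspace is counted with weight exactly one. Such coefficients are supplied by the dimension of the fixed space of a random invertible matrix. This distribution was determined by Rudvalis and Shinoda, see \cite{FS}. We only need the following standard computation of its moments.

\begin{lemma}\label{moments}
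For every $t\ge0$ there are non-negative numbers $p_0,\dots,p_t$ with $p_t>0$ such that
\[
\sum_{m=0}^tp_m\,w_m(r)=1\qquad\text{for all }0\le r\le t .
\]
\end{lemma}

\begin{proof}
For $t=0$ take $p_0=1$. Otherwise choose $g\in\GL_t(q)$ uniformly at random, and let $p_m$ be the probability that the space of vectors fixed by $g$ has dimension $m$. The identity matrix shows that $p_t>0$. The sum in the statement is the expected number of linearly independent $r$-tuples of $\F_q^t$ fixed by $g$. The group acts transitively on these tuples, so by Burnside's lemma the expectation is $1$.
\end{proof}

The next theorem is the stronger bound promised in the introduction.

\begin{theorem}\label{levels}
If $\cF$ is a fibre of $L_n(q)$ and $0\le t<n/2$, then
\[
\sum_{r=0}^t(f_r+f_{n-r})\ge\sum_{r=0}^t\left(\gb{h}{r}+\gb{h'}{r}\right).
\]
If equality holds and $t\ge1$, then there is a subspace $U$ of dimension $h$ or $h'$ such that $\cF$ and $\cC(U)$ have the same members of dimension or codimension at most $t$.
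\end{theorem}

\begin{proof}
Let $0\le m\le t$. By \eqref{eq:tuples}, and because $w_m(r)=0$ for $r>m$, inequality \eqref{eq:onefield} can be written as
\[
\sum_{r=0}^t\left(f_r+f_{n-r}-\gb{h}{r}-\gb{h'}{r}\right)w_m(r)\ge0 .
\]
Multiplying this by the number $p_m$ of Lemma \ref{moments} and summing over $m$ gives the required bound. As $p_t>0$, equality forces equality in \eqref{eq:onefield} for $m=t$, and then Proposition \ref{onefield} provides $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cones in the statement are fibres of size $G_h+G_{h'}-1$. For $n\le2$ this number is $n+1$, and the theorem follows from the fact that a fibre meets every level. So let $n\ge3$, and apply Theorem \ref{levels} with $t=h'-1\ge1$.

\medskip
\textsc{Case I.} $n=2h+1$.

Here $t=h$, and every subspace has dimension or codimension at most $t$. We get
\[
|\cF|=\sum_{r=0}^h(f_r+f_{n-r})\ge G_h+(G_{h+1}-1),
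\]
and in case of equality $\cF=\cC(U)$ for a subspace $U$ of dimension $h$ or $h+1$.

\medskip
\textsc{Case II.} $n=2h$.

Here $t=h-1$, and only the middle level is left out. As $f_h\ge1$, we get
\[
|\cF|=f_h+\sum_{r=0}^{h-1}(f_r+f_{n-r})\ge1+2(G_h-1)=2G_h-1 .
\]
In case of equality we have $f_h=1$, and $\cF=(\cC(U)\setminus\{U\})\cup\{U'\}$ for some $h$-dimensional subspaces $U$ and $U'$. Suppose that $U'\ne U$, and choose a point $R$ of $V$ that lies in $U'$ but not in $U$. Extend the antichain $\{U,R\}$ to a maximal antichain. It contains no member of $\cC(U)\setminus\{U\}$. It does not contain $U'$ either, because $h\ge2$ implies $R\subsetneq U'$. So it is disjoint from $\cF$, a contradiction. Hence $\cF=\cC(U)$.
\end{proof}

\section{Results on LYM weight}\label{sec:lym}

In this section we prove Theorem \ref{weight}. The lower bound is obtained by covering the middle levels, as Horn, Paprzycki and Walsh did in the Boolean lattice \cite[Theorem 3.2]{HPW}.

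\begin{proposition}\label{lower}
Every maximal antichain $\cA$ of $L_n(q)$ satisfies $\lym(\cA)\ge2/(b_h+b_{h'})$.
\end{proposition}

\begin{proof}
Let $c_k(r)$ be the number of $r$-dimensional members in the cone of a $k$-dimensional subspace. Choose a $k$-dimensional subspace $U$ uniformly at random. By symmetry, a given $r$-dimensional subspace belongs to $\cC(U)$ with probability $c_k(r)/\gb{n}{r}$. As $\cC(U)$ always meets $\cA$, we have
\begin{equation}\label{eq:cover}
1\le\sum_{W\in\cA}c_k(\dim W)\gb{n}{\dim W}^{-1}.
\end{equation}
The sum $c_h(r)+c_{h'}(r)$ equals $\gb{h}{r}+\gb{h'}{r}$ if $r\le h$, and it equals $\gb{h'}{n-r}+\gb{h}{n-r}$ if $r\ge h'$. So it never exceeds $b_h+b_{h'}$. Adding \eqref{eq:cover} for $k=h$ and $k=h'$ gives $2\le(b_h+b_{h'})\lym(\cA)$.
\end{proof}

For the upper bound we apply Lemma \ref{antichain} to a random step.

\begin{proposition}\label{upper}
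Let $n\ge3$, $m=\lfloor h'/2\rfloor=\lfloor(n+1)/4\rfloor$ and $Q=q^m$. Then $L_n(q)$ has a maximal antichain $\cA$ with
\[
\lym(\cA)\le\left(1+\frac{12}{Q}\right)\frac{2}{b_h+b_{h'}} .
\]
\end{proposition}

\begin{proof}
We have $1\le m<n/2$, so the construction of Section \ref{sec:ext} applies. Choose $(X,Y)$ uniformly at random among the steps of $E$ with $\dim X=h$. Such a step is separated by $\theta_{h+1}-\theta_h=Q^h$ points and by $\theta_{h'}-\theta_{h'-1}=Q^{h'-1}$ hyperplanes. By symmetry, a given point separates it with probability $Q^h/\theta_n$, and a given hyperplane with probability $Q^{h'-1}/\theta_n$.

By Observation \ref{count} (3), a given subspace of dimension $r\ge1$ belongs to $\cS$ with probability at most $w_m(r)Q^h/(Q^n-1)$. Similarly, a given subspace of codimension $r\ge1$ belongs to $\cT$ with probability at most $w_m(r)Q^{h'-1}/(Q^n-1)$. Each level has total LYM weight $1$. Taking expectations, we find a step for which $\cA=\cA(X,Y)$ satisfies
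\begin{equation}\label{eq:expect}
\lym(\cA)\le\frac{Q^h+Q^{h'-1}}{Q^n-1}\sum_{r=1}^mw_m(r).
\end{equation}

If $m=1$, then the sum in \eqref{eq:expect} has a single term. Otherwise $Q\ge4$, and $w_m(r)/w_m(r-1)=q^m-q^{r-1}\ge Q/2$ for $1\le r\le m$. In both cases the sum is at most $(1+4/Q)w_m(m)$. The last term of \eqref{eq:tuples} with $k=h'$ shows that $b_{h'}w_m(m)\le Q^{h'}$. Using also $Q^n/(Q^n-1)\le1+1/Q$ and $h+h'=n$, we obtain
\[
\lym(\cA)\le\left(1+\frac4Q\right)\left(1+\frac1Q\right)\frac{1+Q^{h'-h-1}}{b_{h'}} .
\]

We claim that the last fraction is at most $(1+1/Q)\cdot2/(b_h+b_{h'})$. For even $n$ this holds with equality. For odd $n$ the fraction is $2/b_{h'}$, and $m\in\{\lfloor h/2\rfloor,\lceil h/2\rceil\}$, so the claim follows from
\[
\frac{b_{h'}}{b_h}=\gb{h+1}{m}\Big/\gb{h}{m}=\frac{q^{h+1}-1}{q^{h+1-m}-1}\ge Q .
\]
It remains to note that $(1+4/Q)(1+1/Q)^2\le1+12/Q$ for $Q\ge2$.
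\end{proof}

Propositions \ref{lower} and \ref{upper} together give Theorem \ref{weight}.

\begin{rem}
A fibre meets the image of a maximal antichain $\cA$ under every element of $\GL_n(q)$, and averaging over the group gives $|\cF|\ge1/\lym(\cA)$. This is the kind of argument used for sets in \cite{DSW}. By Theorem \ref{weight} it yields the right order of magnitude in $L_n(q)$. However, $1/\lym(\cA)$ never exceeds $(b_h+b_{h'})/2$, which is at most half of the value in Theorem \ref{main}.
\end{rem}

\subsection*{Concluding remarks}

The Boolean lattice $2^{[n]}$ is the product of $n$ copies of $L_1(q)$. So Theorem \ref{main} and the conjecture of Lonc and Rival are the two extreme cases of the following question.

\begin{question}
In a finite product of subspace lattices, is the minimum size of a fibre always attained by a cone?
\end{question}

Theorem \ref{main} describes the extremal fibres, but we do not know how far the other fibres are from the minimum.

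\begin{question}
How small can a fibre of $L_n(q)$ be if it contains no cone?
\end{question}

\end{document}
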